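\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nv}{\mathrm{Nv}}
\newcommand{\Hc}{\check{\mathrm{H}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bU}{\boldsymbol{\mathcal{U}}}

\begin{document}
\title{A short proof of the definable Huber theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergfalk, Lupini, and Panagiotopoulos showed that the \v{C}ech cohomology of a locally compact Polish space $X$ is a group with a Polish cover, and that Huber's isomorphism $[X,K(G,n)]\cong\Hc^n(X;G)$ is a natural isomorphism of definable groups. We give a short proof. The Polish cover consists of locally constant functions on the fibre powers of a zero-dimensional space over $X$. Huber's map has an explicit Borel lift, and a Baire category lemma of Lupini, proved here in a few lines, supplies a Borel lift of its inverse. The descriptive analysis of homotopies and phantom maps on which the original proof rests is not needed. We also give an independent short proof of the general theorem to which that analysis led: homotopy of maps from $X$ to a polyhedral $H$-group is Borel and idealistic.
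\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many groups in algebraic topology come presented as quotients of Polish spaces. Bergfalk, Lupini, and Panagiotopoulos \cite{BLPI,BLPII} showed that one obtains finer invariants by keeping the presentation and admitting only those homomorphisms which lift to Borel functions. Such homomorphisms are called \emph{definable}.

\v{C}ech cohomology has two presentations of this kind: cocycles modulo coboundaries, and maps to an Eilenberg--MacLane space modulo homotopy. By a theorem of Huber \cite{Huber}, they give the same abstract group. The central result of \cite{BLPII} is that they give the same definable group, and our purpose is to prove this briefly.

\subsection{Definable \v{C}ech cohomology}
A \emph{Polish cochain complex} is a complex of abelian Polish groups with continuous coboundary maps. Each of its cohomology groups is a \emph{group with a Polish cover}: a quotient $Z/B$ of a Polish group by a normal subgroup which is Polish in a finer group topology. These form a full subcategory of the category of \emph{definable groups}, recalled in Section \ref{S:groups}. The following statement contains \cite[Theorem 1.1]{BLPII}.

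\begin{theorem}\label{T:main}
Let $G$ be a countable abelian group, let $n\geq 0$, and let $P$ be a polyhedral $K(G,n)$. Let $X$ range over the locally compact Polish spaces.
\begin{enumerate}
\item $\Hc^n(X;G)$ is the $n$th cohomology group of a Polish cochain complex.
\end{enumerate}
Let $\Hc^n_{\mathrm{def}}(X;G)$ be the group with a Polish cover given by the complex of Section \ref{SS:resolution}, or the one which \cite{BLPII} associates to any covering system for $X$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $[X,P]$ is a definable group, and Huber's isomorphism $J_X\colon[X,P]\to\Hc^n_{\mathrm{def}}(X;G)$ is definable, with definable inverse.
\item $\Hc^n_{\mathrm{def}}(-;G)$ is a contravariant functor to groups with a Polish cover, independent of all choices up to definable isomorphism, and $J$ is a natural isomorphism in the category of definable groups.
\end{enumerate}
\end{theorem}

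In \cite{BLPII}, most of the work concerns $J_X^{-1}$. One first proves that $[X,P]$ is a definable group. This takes a combinatorial study of spaces of homotopies, a Borel selection of nullhomotopies, and a definable $\lim^1$ classification of phantom maps \cite[\S 4 and \S 7]{BLPII}. A theorem of Kechris and Macdonald \cite{KM} then inverts $J_X$.

We argue in the opposite order. Since the target of $J_X$ is a quotient of a Polish group, $J_X^{-1}$ has a Borel lift on a comeager set of cocycles. Every cocycle is a sum of two cocycles from that set, so the lift extends to all cocycles. That $[X,P]$ is a definable group is then a consequence. The only property of homotopy we use, apart from Huber's classical theorem, is that $P$ has a continuous multiplication inducing the group law. The proof is complete at the end of Section \ref{S:Huber}.

\subsection{The homotopy relation}
The analysis bypassed above yields a result of independent interest \cite[Theorem 1.2]{BLPII}. So that nothing of it is lost, Section \ref{S:homotopy} gives it a short proof as well, by placing a Polish topology on each homotopy class. The two proofs are independent of each other.

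\begin{theorem}\label{T:homotopy}
Let $A$ be a closed, possibly empty, subset of a locally compact Polish space $X$, and let $(P,*)$ be a pointed polyhedron. The homotopy relation on $\Map((X,A),(P,*))$ is idealistic, and each of its classes is Borel. If $P$ is an $H$-group, then the relation is Borel and its quotient is a definable group.
\end{theorem}

\subsection{Earlier work}
The closest earlier work, after \cite{BLPII} itself, is Lupini's \cite{Lupini}. Our Lemma \ref{L:inverse} is a form of Proposition 4.7 and its corollary there (in the arXiv numbering), and its use of sums of generic elements goes back to Pettis \cite{Pettis}. We claim no novelty for the lemma, only for its use in place of the homotopy theory of \cite{BLPII}. We know of no earlier alternative proof of Theorem \ref{T:main}; Meadows \cite{Meadows}, who treats more general targets, quotes it from \cite{BLPII}.

Computing cohomology from a zero-dimensional space over $X$ is a known form of descent; see \cite{Dyckhoff} and \cite[Lecture III]{Scholze}. Here it replaces the construction of covering systems and of their Polish topology in \cite[\S 2]{BLPII}. The second half of Lemma \ref{L:lift} streamlines the simplicial approximation argument of \cite[\S 5.2]{BLPII}. In Section \ref{S:homotopy}, the metric is Mazurkiewicz's path-diameter metric, and the filters turn out to be those of \cite[\S 4.4]{BLPII}. For a general theory of equivalence relations with Polish topologies on their classes, see \cite{Chen}.

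\subsection{Conventions}
Maps between spaces are continuous, and $\Map(X,P)$ has the compact-open topology. It is Polish when $X$ is locally compact Polish and $P$ is Polish. A \emph{polyhedron} is the realization $|K|$ of a countable, locally finite simplicial complex $K$, and $\St(v)$ is the open star of a vertex $v$. By convention, $K(G,0)=G$.

We use four textbook facts from \cite{Kechris}. Let $Z$ and $Y$ be Polish spaces and let $R\subseteq Z\times Y$ be Borel, with sections $R_z$.
\begin{enumerate}
\item[(D1)] If every $R_z$ is nonempty, there is a function $h$ with $h(z)\in R_z$ for all $z$ whose restriction to some dense $G_\delta$ set is continuous (the Jankov--von Neumann theorem 18.1, with 21.6 and 8.38).
\item[(D2)] If every $R_z$ is nonmeager, there is a Borel function $h$ with $h(z)\in R_z$ for all $z$ (18.7).
\item[(D3)] The set of $z$ for which $R_z$ is comeager is Borel (16.1).
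\item[(D4)] A continuous injection $Z\to Y$ has Borel image and is a Borel isomorphism onto it (15.2).
\end{enumerate}
By (D4), applied to evaluation on a countable dense set, a function into $\Map(X,P)$ is Borel as soon as its evaluation at each point of $X$ is Borel.

\section{Polish covers for \v{C}ech cohomology}\label{S:covers}

In this section we prove Theorem \ref{T:main}(1), and then recall the presentation used in \cite{BLPII}. Simplicial $m$-cochains are $G$-valued functions on the $(m+1)$-tuples of vertices which span a simplex, repetitions allowed. The group $\Hc^n(X;G)$ is the direct limit of the groups $\mathrm{H}^n(\Nv(\U);G)$, where $\Nv(\U)$ is the nerve of an indexed open cover $\U$ of $X$.

\subsection{A zero-dimensional resolution}\label{SS:resolution}
Take a countable, locally finite cover of $X$ by nonempty compact sets, and map a copy of the Cantor set onto each of them. This gives a proper surjection $q\colon S\to X$ from a disjoint sum $S$ of Cantor sets. Put
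\[
S_m=\{(s_0,\dots,s_m)\in S^{m+1}: q(s_0)=\dots=q(s_m)\},\qquad C^m(q;G)=\Map(S_m,G),
\]
with $G$ discrete. Each $S_m$ is locally compact and Polish. With the usual coboundary
\[
\delta c(s_0,\dots,s_{m+1})=\sum_i(-1)^i c(s_0,\dots,\hat s_i,\dots,s_{m+1}),
\]
$C^\bullet(q;G)$ is therefore a Polish cochain complex.

A \emph{labelling} by an open cover $\U=(U_j)_{j\in\Lambda}$ is a locally constant function $p\colon S\to\Lambda$ with $q(s)\in U_{p(s)}$ for all $s$. Labellings exist because every open cover of $S$ is refined by a clopen partition. A labelling induces a cochain map
\[
p^\#\colon C^\bullet(\Nv(\U);G)\to C^\bullet(q;G),\qquad p^\#\zeta(s_0,\dots,s_m)=\zeta(ps_0,\dots,ps_m).
\]
Two labellings $p,p'$ by $\U$ induce homotopic cochain maps, by the prism formula
\[
(s_0,\dots,s_{m-1})\mapsto\sum_i(-1)^i\zeta(ps_0,\dots,ps_i,p's_i,\dots,p's_{m-1}).
\]
A labelling followed by a refinement map is again a labelling. Hence the maps $p^\#$ induce a homomorphism $\kappa\colon\Hc^n(X;G)\to\mathrm{H}^n(C^\bullet(q;G))$.

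\begin{lemma}\label{L:refine}
Let $p$ be a labelling by $\U$ and let $c\in C^m(q;G)$. There are an open cover $\mathcal V$, a refinement map $r$ from $\mathcal V$ to $\U$, and a labelling $\tilde p$ by $\mathcal V$ with $p=r\circ\tilde p$, such that $\tilde p^\#$ is injective in every degree and has $c$ in its image.
\end{lemma}

\begin{proof}
Partition $S$ into compact open sets on which $p$ is constant. As $q$ is proper, each piece is a factor of only finitely many products of $m+1$ pieces that meet $S_m$. On each such product, $c$ is a locally constant function with compact domain. Subdividing each piece finitely, we therefore obtain a partition $(W_i)$ of $S$ into nonempty compact open sets such that $c$ is constant on each $S_m\cap(W_{i_0}\times\dots\times W_{i_m})$. Let $\tilde p$ be $i$ on $W_i$, and let $r(i)$ be the value of $p$ on $W_i$.

The compact sets $F_i=q(W_i)$ form a locally finite cover of $X$, and we swell them to open sets without changing the nerve. Each $O_x=X\setminus\bigcup\{F_i:x\notin F_i\}$ is an open neighborhood of $x$. By paracompactness there is an open cover $\mathcal W$ such that the $\mathcal W$-star of each point lies in some $O_x$. Let $V_i$ be the intersection of $U_{r(i)}$ with the $\mathcal W$-star of $F_i$. Then $F_i\subseteq V_i$, so $\tilde p$ is a labelling by $\mathcal V=(V_i)$.

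Suppose that $y\in V_{i_0}\cap\dots\cap V_{i_l}$. The star of $y$ meets each $F_{i_j}$ and lies in some $O_x$, so $x\in F_{i_0}\cap\dots\cap F_{i_l}$. Thus every tuple spanning a simplex of $\Nv(\mathcal V)$ is the $\tilde p$-image of a point of $S_l$, and $\tilde p^\#$ is injective. Since the value of $c$ at a point of $S_m$ depends only on its $\tilde p$-image, $c$ is in the image of $\tilde p^\#$.
\end{proof}

\begin{proposition}\label{P:cover}
The map $\kappa$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{L:refine}, any cocycle $c$ has the form $\tilde p^\#\eta$, and $\delta\eta=0$ because $\tilde p^\#$ is injective. So $\kappa$ is onto. If $p^\#\zeta=\delta c$, apply the lemma to $p$ and $c$, and write $c=\tilde p^\#\eta$. Then $\tilde p^\#r^\#\zeta=\tilde p^\#\delta\eta$, so $r^\#\zeta=\delta\eta$ and $\zeta$ represents $0$. In degree zero, take $c=0$ and use injectivity alone.
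\end{proof}

\subsection{Covering systems}\label{SS:systems}
This subsection is needed only to state Theorem \ref{T:main} for the groups as they are defined in \cite[\S\S 2.3--2.4]{BLPII}. A \emph{covering system} $\bU$ consists of compact sets $\varnothing=X_0\subseteq X_1\subseteq\cdots$ with union $X$, locally finite open covers $\U_\alpha$ indexed by the nondecreasing $\alpha\in\mathbb N^{\mathbb N}$, and coherent refinement maps for $\alpha\leq\beta$. We use only the following two of its axioms.
\begin{enumerate}
\item[(L1)] The finite family $\U_{\alpha|k}$ of members of $\U_\alpha$ that meet $X_k$ depends only on $\alpha|k$.
\item[(E1)] If every member of $\U_{\alpha|k}$ lies in a member of a given open cover of $X$, then $\alpha|k$ has a nondecreasing one-term extension with the same property.
\end{enumerate}
Iterating (E1) from the empty sequence shows that the covers $\U_\alpha$ are cofinal. Hence the direct limit $C^\bullet(\bU;G)$ of the complexes $C^\bullet(\Nv(\U_\alpha);G)$ has cohomology $\Hc^\bullet(X;G)$.

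Call a pair $(\alpha,\zeta)$ with $\zeta\in C^n(\Nv(\U_\alpha);G)$ a \emph{code}. A basic open set of codes prescribes $\alpha|k$ and the restriction of $\zeta$ to $\Nv(\U_{\alpha|k})$, for some $k$. The group $\Hc^n_{\mathrm{def}}(X;G)$ of \cite{BLPII} is by definition the cohomology of the Polish cochain complex $C^\bullet(\bU;G)$, with the quotient topology from the codes. Our proof applies to any Polish cochain complex structure on $C^\bullet(\bU;G)$ for which the map from codes to cochains is Borel.

\section{Definable groups}\label{S:groups}

An equivalence relation $E$ on a Polish space $Y$ is \emph{idealistic} if each class $C$ carries a proper $\sigma$-filter $\mathcal F_C$ such that
\[
\{y\in Y: R_y\cap[y]\in\mathcal F_{[y]}\}
\]
is Borel for every Borel $R\subseteq Y\times Y$. This is the classical notion, and it implies the slightly weaker one used in \cite{BLPII}. A \emph{definable group} is a quotient $Y/E$ by a Borel idealistic relation, together with a group structure whose multiplication and inversion have Borel lifts.

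\begin{lemma}[cf.\ \cite{Lupini}]\label{L:inverse}
Let $Z/B$ be a group with a Polish cover, with $Z$ abelian. Let $E$ be an equivalence relation on a Polish space $Y$, and let $Y/E$ carry a group operation with a Borel lift $(y,y')\mapsto y\cdot y'$. If a group isomorphism $J\colon Y/E\to Z/B$ has a Borel lift $\varphi$, then $J^{-1}$ has a Borel lift and $Y/E$ is a definable group.
\end{lemma}

\begin{proof}
By (D4), $B$ is Borel in $Z$. Applying (D1) to $\{(z,y):\varphi(y)-z\in B\}$ gives a lift $h\colon Z\to Y$ of $J^{-1}$ whose restriction to a dense $G_\delta$ set $D$ is continuous. For each $z$ the set $D\cap(z-D)$ is comeager, so (D2) gives a Borel function $a\colon Z\to Z$ with $a(z)\in D$ and $z-a(z)\in D$. Then
\[
\psi(z)=h(a(z))\cdot h(z-a(z))
\]
is Borel, and it lifts $J^{-1}$ because $J^{-1}$ is a homomorphism.

The relation $E$ is Borel, since $y\,E\,y'$ if and only if $\varphi(y)-\varphi(y')\in B$. Inversion lifts to $y\mapsto\psi(-\varphi(y))$. Finally, put a set $T\subseteq[y]$ in $\mathcal F_{[y]}$ if $\psi(\varphi(y)+b)\in T$ for comeager many $b$ in the Polish group $B$. Changing $y$ within its class only translates the set of such $b$, so this is a well-defined proper $\sigma$-filter. For Borel $R$, the set of $y$ such that $(y,\psi(\varphi(y)+b))\in R$ for comeager many $b$ is Borel by (D3). Thus $E$ is idealistic.
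\end{proof}

\section{The definable Huber theorem}\label{S:Huber}

Let $P=|K|$ be a polyhedral $K(G,n)$, and let $u$ be a simplicial cocycle on $K$ representing the fundamental class. The $H$-group multiplication $\mu\colon P\times P\to P$ makes $[X,P]$ a group, and the group law has the continuous lift $(f,g)\mapsto\mu\circ(f,g)$. As in \cite{BLPII}, we start from the classical statement about abstract groups.

\begin{theorem}[Huber \cite{Huber}; see also \cite{Bartik,Morita}]\label{T:classical}
For paracompact Hausdorff $X$, the map $J_X\colon[X,P]\to\Hc^n(X;G)$ given by $[f]\mapsto f^*[u]$ is a group isomorphism.
\end{theorem}

Recall how $f^*[u]$ is computed. The nerve of the cover $(f^{-1}\St(v))_v$ is a subcomplex of $K$, and the restriction of $u$ to it represents $f^*[u]$. So does the pullback of $u$ to the nerve of any refinement of this cover.

\begin{lemma}\label{L:lift}
For either presentation in Section \ref{S:covers}, the map $J_X$ has a Borel lift.
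\end{lemma}

\begin{proof}
Consider first $C^\bullet(q;G)$. Enumerate as $(W_i,v_i)_{i\in\mathbb N}$ all pairs of a compact open subset of $S$ and a vertex of $K$. For $f\in\Map(X,P)$ and $s\in S$, let $p_f(s)=v_i$, where $i$ is least such that
\[
s\in W_i\quad\text{and}\quad f(q(W_i))\subseteq\St(v_i).
\]
Such an $i$ exists by continuity. The first condition is clopen in $s$ and the second is open in $f$, so $p_f(s)$ is locally constant in $s$ and Borel in $f$. Thus $p_f$ is a labelling by $(f^{-1}\St(v))_v$, and $f\mapsto p_f^\#u$ lifts $\kappa\circ J_X$. This lift is Borel because its evaluation at each point of $S_n$ is Borel.

Now consider a covering system, and enumerate the vertices of $K$. For open $U\subseteq X$, let $p_f(U)$ be the first vertex $v$ with $f(U)\subseteq\St(v)$, if there is one. This inclusion is a $G_\delta$ condition on $f$, since $U$ is $\sigma$-compact. Call a finite nondecreasing sequence $\sigma$ \emph{good for $f$} if $p_f$ is defined on all of $\U_\sigma$; this is a Borel condition on $f$. The empty sequence is good, and by (E1) every good sequence has a good one-term extension. Taking the least one at each step defines a Borel function $f\mapsto\alpha_f$. Every nonempty member of $\U_{\alpha_f}$ meets some $X_k$, so $p_f$ is a refinement map from $\U_{\alpha_f}$ to $(f^{-1}\St(v))_v$. The code $(\alpha_f,p_f^\#u)$ therefore represents $f^*[u]$. It is Borel in $f$, because its membership in a basic open set is decided by some $\alpha_f|k$ and finitely many values $p_f(U)$.
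\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) is Proposition \ref{P:cover}. Part (2) is Lemma \ref{L:inverse} for $Y=\Map(X,P)$, whose hypotheses hold by Theorem \ref{T:classical} and Lemma \ref{L:lift}.

For (3), let $g\colon X\to X'$ be a map. Precomposition with $g$ is continuous, so it induces a definable homomorphism $g^\sharp\colon[X',P]\to[X,P]$. Since $(f\circ g)^*[u]=g^*f^*[u]$, the classical induced map on cohomology satisfies
\[
g^*=J_X\circ g^\sharp\circ J_{X'}^{-1}.
\]
By (2) it is definable, whichever presentations are chosen for $X$ and $X'$. This gives functoriality and the naturality of $J$. Taking $g=\mathrm{id}_X$ gives independence of the presentation.
\end{proof}

\begin{remark}
The proof also covers pairs $(X,A)$ with $A$ closed, using the relative form of Theorem \ref{T:classical} \cite{Morita}. In Section \ref{SS:resolution}, use the cochains that vanish on tuples lying over $A$. In Lemma \ref{L:refine}, adjoin $A$ to the family $(F_i)$ when defining $O_x$; then $y\in A$ implies $x\in A$, so $\eta$ is a relative cochain whenever $c$ is. Take the basepoint $*$ of $P$ to be a vertex, with $u(*,\dots,*)=0$. As $\St(*)$ is the only open star containing $*$, both lifts in Lemma \ref{L:lift} send maps $(X,A)\to(P,*)$ to relative cocycles.
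\end{remark}

\section{Homotopy classes are Polish}\label{S:homotopy}

We turn to Theorem \ref{T:homotopy}. Write $Y=\Map((X,A),(P,*))$, so that homotopy classes are the path components of $Y$. We show that each class is Polish in a metric which measures the size of homotopies, and then use Baire category in that metric.

\subsection{The path metric}
Barycentric coordinates embed $P$ as a closed subset of the unit sphere of $\ell^1$. Polyhedra are absolute neighborhood retracts \cite[Appendix 1]{MS}, so there is a retraction $r$ onto $P$ from an open neighborhood of $P$ in $\ell^1$. We use it through one observation:
\begin{enumerate}
\item[($\dagger$)] If $\ell^1$-valued functions $a_j$ converge uniformly to a function $a$ with values in a compact subset of $P$, then $r\circ a_j$ is eventually defined and converges uniformly to $a$.
\end{enumerate}

Fix compact sets $X_1\subseteq X_2\subseteq\cdots$ whose interiors cover $X$. The metric
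\[
d(f,g)=\sum_{k\geq1}2^{-k}\sup_{x\in X_k}\|f(x)-g(x)\|
\]
on $Y$ is complete and compatible, and maps which agree on $X_k$ are at distance at most $2^{1-k}$. For homotopic $g$ and $g'$, let $\rho(g,g')$ be the infimum of the $d$-diameters of paths from $g$ to $g'$. This is a metric on each class, and $\rho\geq d$.

Let $\Gamma=\Map([0,1],Y)$ with the supremum metric, let $e(\gamma)=\gamma_0$, and let $\Gamma_f=e^{-1}(f)$. Choose compactly supported maps $\lambda_k\colon X\to[0,1]$ equal to $1$ on $X_k$, and for $\gamma\in\Gamma$ put
\[
\gamma^k_t(x)=\gamma_{t\lambda_k(x)}(x).
\]
The homotopy $\gamma^k$ starts at $\gamma_0$, agrees with $\gamma$ on $X_k$, and is stationary off the support of $\lambda_k$.

\begin{lemma}\label{L:paths}
The map $e\colon\Gamma\to Y$ is open. For each $f\in Y$, the endpoint map $\Gamma_f\to([f],\rho)$ is a continuous open surjection, and $([f],\rho)$ is Polish.
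\end{lemma}

\begin{proof}
Let $W\subseteq\Gamma$ be open, let $\gamma\in W$, and let $g_j\to\gamma_0$. For large $k$ we have $\gamma^k\in W$. Consider the paths
\[
t\mapsto r\circ(\gamma^k_t+g_j-\gamma_0).
\]
Off the support of $\lambda_k$ the formula gives $g_j$, and on that support ($\dagger$) applies. So for large $j$ these paths are defined; they send $A$ to $*$, start at $g_j$, and converge to $\gamma^k$. Hence $g_j\in e(W)$ for large $j$, and $e$ is open.

For continuity of the endpoint map, let $\eta\to\gamma$ along a sequence in $\Gamma_f$, and fix $k$. The homotopy $(x,t)\mapsto\gamma_{1-t+t\lambda_k(x)}(x)$ joins $\gamma_1$ to $\gamma^k_1$ and is stationary on $X_k$. Thus $\rho(\gamma_1,\gamma^k_1)\leq2^{1-k}$, and likewise $\rho(\eta_1,\eta^k_1)\leq 2^{1-k}$. The maps $\eta^k_1$ and $\gamma^k_1$ equal $f$ off the support of $\lambda_k$, and $\eta_1^k\to\gamma_1^k$ uniformly on it. By ($\dagger$), the paths $t\mapsto r\circ((1-t)\gamma^k_1+t\eta^k_1)$ are eventually defined, and their diameters tend to $0$. Hence $\limsup\rho(\eta_1,\gamma_1)\leq2^{2-k}$ for every $k$.

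For openness, let $\gamma\in\Gamma_f$ and $\rho(\gamma_1,g)<\varepsilon$. Run through $\gamma$ during $[0,1-\delta]$, and through a path of diameter less than $\varepsilon$ from $\gamma_1$ to $g$ during $[1-\delta,1]$. For small $\delta$ the resulting path is within $\varepsilon$ of $\gamma$, and it ends at $g$.

As a continuous image of $\Gamma_f$, the space $([f],\rho)$ is separable. For completeness, suppose that $\rho(g_j,g_{j+1})<2^{-j}$ for all $j$, and let $g$ be the $d$-limit of $(g_j)$. Join each $g_j$ to $g_{j+1}$ by a path of diameter less than $2^{-j}$. Concatenating these paths from the $j$th onwards and ending at $g$ gives a path of diameter at most $2^{1-j}$. So $g\in[f]$ and $\rho(g_j,g)\to0$.
\end{proof}

\subsection{Homotopy is idealistic, and Borel for $H$-groups}

\begin{proof}[Proof of Theorem \ref{T:homotopy}]
Each class is Borel by (D4), since the inclusion $([f],\rho)\to Y$ is continuous. Suppose that $P$ is an $H$-group, with multiplication $\mu$ and inverse $\iota$. The group operations on the quotient then have continuous lifts. Moreover $f\simeq g$ if and only if $\mu\circ(f,\iota\circ g)$ lies in the class of the constant map, so homotopy is a Borel relation.

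It remains to show that homotopy is idealistic, for any $P$. Let $\mathcal F_{[f]}$ be the filter of $\rho$-comeager subsets of $[f]$. Let $R\subseteq Y\times Y$ be Borel. Under a continuous open surjection of Polish spaces, a Borel set is comeager if and only if its preimage is. By Lemma \ref{L:paths}, therefore, $R_f\cap[f]\in\mathcal F_{[f]}$ if and only if the Borel set $\{\gamma:(\gamma_0,\gamma_1)\notin R\}$ has meager intersection with $\Gamma_f$, relative to $\Gamma_f$. So it suffices to show that
\[
Q^W=\{f\in Y: Q\cap W\cap\Gamma_f\text{ is nonmeager in }\Gamma_f\}
\]
is Borel for all Borel $Q\subseteq\Gamma$ and open $W\subseteq\Gamma$. This is the usual induction behind (D3). If $Q$ is open, then $Q^W=e(Q\cap W)$ is open. For unions and complements we have
\[
\Big(\bigcup_iQ_i\Big)^W=\bigcup_iQ_i^W,\qquad(\Gamma\setminus Q)^W=\bigcup_{V\subseteq W}\big(e(V)\setminus Q^V\big),
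\]
where $V$ ranges over a countable basis of $\Gamma$. The second identity holds because $Q\cap\Gamma_f$ has the Baire property in $\Gamma_f$.
\end{proof}

\section{Conclusion}

Phantom maps play no part in either proof. The definable Milnor sequence of \cite[\S 7]{BLPII} remains the tool for computing definable cohomology, and we have not revisited it or its applications to mapping telescopes and the Borsuk--Eilenberg problem.

In Section \ref{S:homotopy}, the $H$-group structure served only to pass from one Borel class to a Borel relation. This suggests the following.

\begin{question}
For which polyhedra $P$ is the homotopy relation on $\Map(X,P)$ Borel for every locally compact Polish space $X$?
\end{question}

\end{document}
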